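\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\newcommand\Torelli{\mathcal{I}}
\newcommand\CNosep{\mathcal{C}^{\mathrm{ns}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\tL{\widetilde{\Lambda}}
\newcommand\RH{\widetilde{\HH}}

\title{The second rational homology of level $L$ mapping class groups\\
via configurations of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman proved that $\HH_2(\Gamma;\Q)\cong\Q$ for every finite-index subgroup $\Gamma$ of the
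genus $g\geq 5$ mapping class group that contains the Torelli group. We give a short proof,
valid in the same range and covering the version with punctures and boundary. The hard part of
the original argument is a calculation about abelian covers that occupies a separate paper. We
replace it by one exact sequence for the configuration space of two points on a surface.
\end{abstract}

\section{Introduction}

Write $\Mod_g$ for the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g$.
Its \emph{Torelli subgroup} $\Torelli_g$ consists of the mapping classes that act trivially on
$\HH_1(\Sigma_g;\Z)$. Harer \cite{HarerH2} computed the second homology of $\Mod_g$, and Hain
\cite{Hain} asked whether the rational answer survives passage to a finite-index subgroup
containing $\Torelli_g$. Putman \cite{PutmanH2} showed that it does. Our purpose is to give a short
proof of his theorem.

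\begin{theorem}[Putman, closed case]\label{thm:closed}
If $g\geq 5$ and $\Torelli_g<\Gamma<\Mod_g$ with $[\Mod_g:\Gamma]<\infty$, then
$\HH_2(\Gamma;\Q)\cong\Q$.
\end{theorem}

\noindent
We also prove his extension to surfaces with punctures and boundary, Theorem \ref{thm:general}.

\paragraph{Examples.}
The basic example is the \emph{level $L$ subgroup} $\Mod_g(L)$, the kernel of the action on
$\HH_1(\Sigma_g;\Z/L)$. Another is the stabilizer of a spin structure. By \cite{Hain}, the theorem
implies that the corresponding covers of the moduli space of curves have Picard number one.

\paragraph{History.}
We know of three earlier approaches.
\begin{itemize}
\item The original proof \cite{PutmanH2} depends on a long computation \cite{PutmanCovers} of the
first homology of level $L$ subgroups with coefficients in the homology of abelian covers of the
surface. It also needs generating sets for the Torelli groups of subsurfaces.
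\item Putman \cite{PutmanStable} later treated $\HH_k$ for all $k$ by an elaborate induction using
twisted homological stability. For $k=2$ this requires $g\geq 24$.
\item As Hain noted, for large $g$ the theorem follows from Borel's stability theorem \cite{Borel}
once $\HH_2(\Torelli_g;\Q)$ is known to be a finite-dimensional algebraic representation of
$\Sp_{2g}$. Minahan--Putman \cite{MinahanPutman} proved this for $g\geq 6$. Gaifullin
\cite{Gaifullin} proved it for $g\geq 4$, along with its analogue in all degrees. Both papers rely
on Minahan's difficult theorem on the complex of homologous curves \cite{Minahan}, for which see
\cite{GaifullinMinahan, PutmanHomologous}.
\end{itemize}
Our proof concerns only degree $2$, but it needs none of this machinery. Beyond textbook material,
it uses the four results of Harer, Hain and Mennicke stated in \S\ref{sec:known}. The original
proof uses all four as well.

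\paragraph{Proof sketch.}
Let $\Mod_g(L)$ act on the complex of nonseparating curves. We need the first homology of the edge
stabilizers and the second homology of the vertex stabilizers. The difficulty is that such a
stabilizer does not correspond to the level $L$ subgroup of the cut surface. It corresponds to a
smaller group, since dragging one side of a curve around a loop can change the homology class of a
transverse curve. Our main point, Proposition \ref{prop:cut}, is that rational homology does not
see the difference in the relevant degrees.

To prove this, we drag \emph{both} sides of the curve at once. They move in the configuration space
of two points on a surface $F$, and we must understand its homology with coefficients in
$\psi\boxtimes\psi^{-1}$ for a nontrivial character $\psi$. On $F\times F$ this homology is
concentrated in degree $2$. Deleting the diagonal creates nothing in degree $1$, and in degree $2$
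it removes the only invariant class. The resulting Lemma \ref{lem:two} handles edges and vertices
together.

\paragraph{Sources.}
The reductions in \S\ref{sec:reduction} and the argument in \S\ref{sec:main} follow
\cite{PutmanH2}. In particular, Putman is responsible for the comparison of curves meeting once and
for the final trick with Dehn twists. We prove every step that we take from there. Section
\ref{sec:acyclic} reproves a rational form of a connectivity theorem from \cite{PutmanH2}. It uses
the same division algorithm, which goes back to Maazen \cite{Maazen}, and shortens the argument by
averaging. The new part is \S\ref{sec:cut}. The representations occurring there are Looijenga's Prym
representations \cite{Looijenga}, and our exact sequence is a twisted form of the two-point case of
the usual spectral sequence for configuration spaces \cite{Totaro}. Point-pushing subgroups are used
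in a related way in the rigidity arguments of Landesman--Litt \cite{LandesmanLitt}.

\paragraph{Outline.}
After the preliminaries in \S\ref{sec:prelim}, we reduce to $\Mod_g(L)$ in \S\ref{sec:reduction}.
In \S\ref{sec:main} we deduce the theorem from two propositions, which are proved in
\S\ref{sec:cut} and \S\ref{sec:acyclic}.

\paragraph{Notation and conventions.}
From now on homology has coefficients in $\C$ unless others are shown, and representations are
finite-dimensional and complex. We write $T_c$ for the Dehn twist about $c$ and
$\langle\cdot,\cdot\rangle$ for the intersection form. We fix $L\geq 3$ and put $R=\Z/L$. For
standard facts about mapping class groups, see \cite{FarbMargalit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Punctures and boundary components}

Let $\Sigma_{g,b}^n$ have genus $g$, with $b$ boundary components and $n$ punctures, and let
$\Mod_{g,b}^n$ be its mapping class group, fixing the punctures and the boundary pointwise. Indices
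equal to $0$ are dropped. Filling in punctures and capping boundary components gives a surjection
$\Mod_{g,b}^n\to\Mod_g$. Let $\Torelli_{g,b}^n$ and $\Mod_{g,b}^n(L)$ be the preimages of
$\Torelli_g$ and $\Mod_g(L)$. Thus $\Mod_{g,b}^n/\Mod_{g,b}^n(L)\cong\Sp_{2g}(R)$. For a surface
$S\cong\Sigma_{g,b}^n$ we also write $\Mod(S)$ and $\Mod(S,L)$.

\begin{theorem}[Putman, general case]\label{thm:general}
If $g\geq 5$ and $\Torelli_{g,b}^n<\Gamma<\Mod_{g,b}^n$ with $[\Mod_{g,b}^n:\Gamma]<\infty$, then
$\HH_2(\Gamma;\Q)\cong\HH_2(\Mod_{g,b}^n;\Q)\cong\Q^{n+1}$.
\end{theorem}

\subsection{Group homology}

Let $G'<G$ have finite index. By the transfer, $\HH_q(G')\to\HH_q(G)$ is onto. If $G'$ is normal,
then $\HH_q(G)=\HH_q(G')_G$, and for any representation $V$ of $G$ Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
\HH_q(G';V)\;\cong\;\HH_q(G;V\otimes\C[G/G'])\;\cong\;
\bigoplus_W \HH_q(G;V\otimes W)^{\oplus\dim W}.
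\end{equation}
Here $W$ runs over the irreducible representations of $G/G'$. See \cite[Chapter III]{Brown}. Our
groups are finitely presented, so these spaces are finite-dimensional for $q\leq 2$.

\begin{lemma}\label{lem:hs}
Let $1\to K\to G\to Q\to 1$ be exact and let $W$ be an irreducible representation of $G$.
\begin{enumerate}
\item[(a)] If $K$ is central and acts nontrivially on $W$, then $\HH_\ast(G;W)=0$.
\item[(b)] If $K$ acts trivially on $W$ and $\HH_p(Q;\HH_q(K)\otimes W)=0$ for $p\leq 1$ and all
$q$, then $\HH_p(G;W)\cong\HH_p(Q;W)$ for $p\leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the abelian group $K$ acts by a nontrivial character, so $\HH_\ast(K;W)=0$ and the
Hochschild--Serre spectral sequence vanishes. In (b), its first two columns vanish.
\end{proof}

\subsection{Known results}\label{sec:known}

Let $\CNosep_g$ be the simplicial complex whose simplices are the systems of disjoint simple closed
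curves on $\Sigma_g$ with connected complement, up to isotopy.

\begin{theorem}[{Harer \cite[Theorem 1.1]{HarerStability}}]\label{thm:connected}
The complex $\CNosep_g$ is $(g-2)$-connected.
\end{theorem}

\begin{theorem}[{Harer \cite{HarerH2}; for this range see \cite{KorkmazStipsicz}}]\label{thm:harer}
If $g\geq 4$, then $\dim\HH_2(\Mod_{g,b}^n)=n+1$.
\end{theorem}

\begin{theorem}[{Hain \cite[Proposition 5.2]{Hain}}]\label{thm:hain}
Let $g\geq 3$, and let $G$ be $\Mod_{g,b}^n$ or $\Mod_{g,b}^n(L)$. Then $\HH_1(G)=0$ and
$\dim\HH_1(G;\HH_1(\Sigma_g))=b+n$.
\end{theorem}

\begin{theorem}[Mennicke \cite{Mennicke}]\label{thm:mennicke}
If $g\geq 2$, every finite-index subgroup of $\Sp_{2g}(\Z)$ contains the kernel of reduction modulo
some $L\geq 3$.
\end{theorem}

\subsection{Cutting and dragging}\label{sec:drag}

Put $\Lambda=\Mod_g(L)$. For a simplex $\sigma=\{\gamma_1,\dots,\gamma_m\}$ of $\CNosep_g$, let
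$S_\sigma\cong\Sigma_{g-m,2m}$ be the result of cutting along $\sigma$. Let $\tL_\sigma$ be the
preimage of $\Lambda$ under the regluing map $\Mod(S_\sigma)\to\Mod_g$.

Since $L\geq 3$, the $2m$ classes $\pm[\gamma_i]\in\HH_1(\Sigma_g;R)$ are distinct. So an element of
$\Lambda$ preserving $\sigma$ fixes each $\gamma_i$ and its orientation. Hence $\Lambda$ acts on
$\CNosep_g$ without rotations, and $\tL_\sigma$ surjects onto the stabilizer $\Lambda_\sigma$.

For every subsurface $S'\cong\Sigma_{g-m,1}$ of $S_\sigma$ we have
\begin{equation}\label{eq:sandwich}
\Mod(S',L)<\tL_\sigma<\Mod(S_\sigma,L).
\end{equation}
The first inclusion holds because $\partial S'$ splits $\HH_1(\Sigma_g;R)$ as a direct sum. The
second holds because the homology of the capped-off surface is a subquotient of $\HH_1(\Sigma_g;R)$.

Now single out $\gamma=\gamma_1$, and let $\gamma_+,\gamma_-$ be its two copies in
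$\partial S_\sigma$. Glue discs with centers $p_1,p_2$ to them, obtaining a surface $F$. Let
\[
C=\{(x,y)\in\operatorname{int}F\times\operatorname{int}F : x\neq y\}
\qquad\text{and}\qquad B=\pi_1(C,(p_1,p_2)).
\]
An element of $B$ drags $p_1$ and $p_2$ around loops $\alpha_1$ and $\alpha_2$ in $F$. This
determines an element of $\Mod(S_\sigma)$ up to the central twists $T_{\gamma_\pm}$. If $F$ has
genus at least $2$, then $C$ is aspherical and there is a Birman exact sequence
\begin{equation}\label{eq:birman}
1\longrightarrow B\longrightarrow\Mod(S_\sigma)/\langle T_{\gamma_+},T_{\gamma_-}\rangle
\longrightarrow\Mod(F)\longrightarrow 1.
\end{equation}

We record how $B$ acts on $\HH_1(\Sigma_g;R)$. Let $d=[\gamma]$. Let $e$ be the class of a curve that
meets $\gamma$ once and misses the other $\gamma_i$, oriented to run from $\gamma_-$ to $\gamma_+$ in
$S_\sigma$. The module $d^\perp/Rd$ is the homology of the genus $g-1$ surface obtained by surgery
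along $\gamma$, which contains $F$. Let $U<\Sp_{2g}(R)$ consist of the elements that fix $d$ and act
trivially on $d^\perp/Rd$.

\begin{lemma}\label{lem:drag}
The formula $\theta(\phi)=\phi(e)-e$ defines a homomorphism $\theta\colon U\to d^\perp/Rd$ whose
kernel is generated by the image of $T_\gamma$. A mapping class dragging $p_1,p_2$ around
$\alpha_1,\alpha_2$ acts by an element $\phi\in U$ with $\theta(\phi)=[\alpha_1]-[\alpha_2]$.
\end{lemma}
\begin{proof}
The map $\theta$ is additive because $U$ acts trivially on its target. If $\theta(\phi)=0$, we can
multiply $\phi$ by a power of $T_\gamma$ so that it fixes $e$. It then fixes $d$, $e$ and
$\{d,e\}^\perp\cong d^\perp/Rd$, so it is the identity. A dragging map is isotopic to the identity on
$F$, so it acts by an element of $U$. It carries an arc $\tau$ from $p_2$ to $p_1$ to an arc that is
homotopic in $F$ to $\alpha_2^{-1}\tau\alpha_1$, which gives the formula.
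\end{proof}

\section{Reduction to closed surfaces and level $L$}\label{sec:reduction}

We will deduce Theorem \ref{thm:general} from the following special case.

\begin{theorem}[Level $L$, closed case]\label{thm:level}
If $g\geq 5$, then $\HH_2(\Mod_g(L))\cong\HH_2(\Mod_g)$.
\end{theorem}

The next lemma will be needed again in \S\ref{sec:main}.

\begin{lemma}\label{lem:cap}
If $g\geq 4$, then $\dim\HH_2(\Mod_{g,b}^n(L))=n+\dim\HH_2(\Mod_g(L))$.
\end{lemma}
\begin{proof}
By \eqref{eq:shapiro} and Theorem \ref{thm:harer}, it suffices to prove that
$\HH_2(\Mod_{g,b}^n;W)\cong\HH_2(\Mod_g;W)$ for each nontrivial irreducible representation $W$ of
$\Sp_{2g}(R)$.

We get from $\Mod_{g,b}^n$ to $\Mod_g$ by turning boundary components into punctures and filling in
punctures, one at a time. Each step is an extension $1\to K\to G\to Q\to 1$ in which $K$ is a central
$\Z$ or a point-pushing surface group. So $K$ acts trivially on $W$, and each $\HH_q(K)$ has a finite
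filtration whose quotients are $\C$ or $\HH_1(\Sigma_g)$.

Let $V$ be one of these two modules and let $p\leq 1$. The dimension of $\HH_p(Q;V)$ does not change
when $Q$ is replaced by its level $L$ subgroup. For $p=1$ this is Theorem \ref{thm:hain}. For $p=0$
it holds because $(T_c^L-1)\HH_1(\Sigma_g)=\C[c]$ for every nonseparating curve $c$. Thus
$\HH_p(Q;V\otimes W)=0$ by \eqref{eq:shapiro}, and Lemma \ref{lem:hs}(b) applies at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, given Theorem \ref{thm:level}]
By Theorem \ref{thm:mennicke} we may choose $L$ with $\Mod_{g,b}^n(L)<\Gamma$. This gives surjections
\[
\HH_2(\Mod_{g,b}^n(L))\longrightarrow\HH_2(\Gamma)\longrightarrow\HH_2(\Mod_{g,b}^n).
\]
Both ends have dimension $n+1$, by Lemma \ref{lem:cap} and Theorems \ref{thm:level} and
\ref{thm:harer}.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

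We use two propositions, whose proofs are deferred to \S\ref{sec:cut} and \S\ref{sec:acyclic}.

\begin{proposition}[Cutting theorem]\label{prop:cut}
Let $\sigma$ be a simplex of $\CNosep_g$ with $m\leq g-2$ vertices. The inclusion
$\tL_\sigma\hookrightarrow\Mod(S_\sigma,L)$ induces an isomorphism on $\HH_1$. If $m=1$, it also
induces an isomorphism on $\HH_2$.
\end{proposition}

\begin{proposition}[Acyclicity theorem]\label{prop:acyclic}
If $g\geq 4$, then $\HH_2(\CNosep_g/\Lambda)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Since $g-2\geq 3$, Proposition \ref{prop:cut} and Theorem \ref{thm:hain} give
\begin{equation}\label{eq:edge}
\HH_1(\tL_\sigma)=0\qquad\text{for every edge $\sigma$ of $\CNosep_g$.}
\end{equation}
For a vertex $\gamma$, let $V_\gamma$ be the image of $\HH_2(\tL_\gamma)$ in $\HH_2(\Lambda)$.

\medskip\noindent\emph{Step 1. The space $V_\gamma$ is independent of $\gamma$.}
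Let $\delta$ meet $\gamma$ once, and let $S'\cong\Sigma_{g-1,1}$ be the complement of a regular
neighborhood of $\gamma\cup\delta$. The composite $\Mod(S',L)\to\Mod(S_\gamma,L)$ of the inclusions
\eqref{eq:sandwich} has a left inverse, obtained by capping $\gamma_+$. So
$\HH_2(\Mod(S',L))\to\HH_2(\tL_\gamma)$ is injective. Its source and target have equal dimension by
Lemma \ref{lem:cap} and Proposition \ref{prop:cut}. Hence $V_\gamma$ is the image of
$\HH_2(\Mod(S',L))$, and by symmetry so is $V_\delta$. Any two nonseparating curves are joined by a
chain in which consecutive curves meet once \cite[Chapter 4]{FarbMargalit}, so all the $V_\gamma$
equal a single space $V$.

\medskip\noindent\emph{Step 2. The image of $\HH_2(\Lambda_\gamma)$ in $\HH_2(\Lambda)$ lies in $V$.}
The kernel of $\tL_\gamma\to\Lambda_\gamma$ is the central infinite cyclic group generated by
$z=T_{\gamma_+}T_{\gamma_-}^{-1}$. Choose an edge $\sigma=\{\gamma,\delta\}$. The same formula defines
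a central element $z$ of $\tL_\sigma$, and the two five-term exact sequences give a commutative
diagram with exact rows
\[
\begin{CD}
\HH_2(\tL_\sigma) @>>> \HH_2(\tL_\sigma/\langle z\rangle) @>>> \C @>>> \HH_1(\tL_\sigma)\\
@VVV @VVV @| @.\\
\HH_2(\tL_\gamma) @>>> \HH_2(\Lambda_\gamma) @>>> \C.
\end{CD}
\]
By \eqref{eq:edge}, the space $\HH_2(\Lambda_\gamma)$ is spanned by the images of
$\HH_2(\tL_\gamma)$ and $\HH_2(\tL_\sigma/\langle z\rangle)$. The first maps into $V_\gamma$. The
second maps into $V_\delta$, because $\tL_\sigma/\langle z\rangle\to\Lambda$ factors through
$\tL_\delta$.

\medskip\noindent\emph{Step 3. We have $V=\HH_2(\Lambda)$.}
The action of $\Lambda$ on $\CNosep_g$ gives a spectral sequence \cite[VII.7]{Brown} with
$E^1_{p,q}=\bigoplus_\sigma\HH_q(\Lambda_\sigma)$, summed over representatives for the orbits of
$p$-simplices. By Theorem \ref{thm:connected}, it converges in total degree $2$ to $\HH_2(\Lambda)$.
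We have $E^1_{1,1}=0$ by \eqref{eq:edge}, and $E^2_{2,0}=\HH_2(\CNosep_g/\Lambda)=0$ by Proposition
\ref{prop:acyclic}. So the images of the $\HH_2(\Lambda_\gamma)$ span $\HH_2(\Lambda)$, and Step 2
applies.

\medskip
The twist $T_\gamma$ commutes with the image of $\tL_\gamma$, so it acts trivially on
$V_\gamma=\HH_2(\Lambda)$. These twists generate $\Mod_g$. Therefore
$\HH_2(\Lambda)=\HH_2(\Lambda)_{\Mod_g}=\HH_2(\Mod_g)$.
\end{proof}

\section{Proof of the cutting theorem}\label{sec:cut}

\subsection{Two points on a surface}

Let $F$, $C$ and $B$ be as in \S\ref{sec:drag}, and suppose that $F$ has genus $h\geq 2$. A character
$\psi$ of $\HH_1(F;R)$ determines a character $\chi$ of $B$, whose value on a braid with strands
$\alpha_1,\alpha_2$ is $\psi(\alpha_1)\psi(\alpha_2)^{-1}$. Let $D$ be the group of mapping classes of
$F\setminus\{p_1,p_2\}$ generated by the $L^{\text{th}}$ powers of Dehn twists. It acts on $B$ by
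conjugation and preserves $\chi$. We let it act on $\HH_\ast(B;\chi)$ through this action and the
trivial action on coefficients.

\begin{lemma}[Key lemma]\label{lem:two}
Assume that $\psi$ is nontrivial. Then $\HH_0(B;\chi)=\HH_1(B;\chi)=0$. If $F$ is closed, then also
$\HH_2(B;\chi)_D=0$.
\end{lemma}
\begin{proof}
The group $\HH_0(B;\chi)$ vanishes since $\chi$ is nontrivial. Let $\cL$ be the rank one local system
on $F$ with monodromy $\psi$, so that $\HH_\ast(B;\chi)=\HH_\ast(C;\cL\boxtimes\cL^\ast)$. The systems
$\cL$ and $\cL^\ast$ have no homology in degrees $0$ and $2$. Put $P=\HH_1(F;\cL)$ and
$P'=\HH_1(F;\cL^\ast)$. By the K\"unneth formula, $\HH_\ast(F\times F;\cL\boxtimes\cL^\ast)$ is
$P\otimes P'$, concentrated in degree $2$.

On the diagonal, $\cL\boxtimes\cL^\ast$ is canonically trivial. The Thom isomorphism therefore
identifies $\HH_j(F\times F,C;\cL\boxtimes\cL^\ast)$ with the untwisted group $\HH_{j-2}(F)$, and the
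exact sequence of the pair reads
\begin{equation}\label{eq:key}
0\longrightarrow\HH_1(F)\longrightarrow\HH_2(B;\chi)\longrightarrow P\otimes P'
\stackrel{\iota}{\longrightarrow}\C\longrightarrow\HH_1(B;\chi)\longrightarrow 0.
\end{equation}
The map $\iota$ intersects a cycle with the diagonal, so up to sign it is the intersection pairing.

There is a subsurface $F_0\cong\Sigma_{h-1,1}$ of $F\setminus\{p_1,p_2\}$ on which $\psi$ is trivial.
Indeed, $\psi$ has cyclic image. So on a subsurface $\Sigma_{h,1}$ missing the $p_i$, it factors
through the intersection number with some nonseparating curve, and we take $F_0$ in the complement of
that curve. Trivializing $\cL$ on $F_0$ gives maps $\HH_1(F_0)\to P$ and $\HH_1(F_0)\to P'$ that
respect the intersection pairings. As $h\geq 2$, it follows that $\iota\neq 0$. Thus
$\HH_1(B;\chi)=0$.

Now let $F$ be closed. Both maps out of $\HH_1(F_0)$ are injective, since its intersection form is
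nondegenerate. The Euler characteristic gives $\dim P=\dim P'=2h-2$, so both are isomorphisms. The
pairing thus identifies $P\otimes P'$ with $\End(P)$ and $\iota$ with the trace. Hence
\eqref{eq:key} becomes
\[
0\longrightarrow\HH_1(F)\longrightarrow\HH_2(B;\chi)\longrightarrow\mathfrak{sl}(P)\longrightarrow 0.
\]

Since $\psi^L=1$, each $T_c^L$ lifts to an automorphism of $\cL$ that is the identity outside an
annulus around $c$. This lift and its contragredient act on $\cL\boxtimes\cL^\ast$. They fix the
fiber over $(p_1,p_2)$, so they induce the given action on $\HH_2(B;\chi)$. They also fix the
trivialization along the diagonal. The last sequence is therefore $D$-equivariant, with the usual
action on $\HH_1(F)$ and the conjugation action on $\mathfrak{sl}(P)$. It remains to see that these
two modules have no coinvariants.

For nonseparating $c$, the image of $T_c^L-1$ on $\HH_1(F)$ is $\C[c]$, so $\HH_1(F)_D=0$. If $c$ lies
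in $F_0$, then $T_c^L$ acts on $P=\HH_1(F_0)$ in the usual way. An endomorphism of $P$ commuting with
$D$ thus preserves every line $\C[c]$. It has all primitive integral vectors as eigenvectors, so it is
a scalar. Hence $\mathfrak{sl}(P)^D=0$. The trace form makes $\mathfrak{sl}(P)$ self-dual, so
$\mathfrak{sl}(P)_D=0$ as well.
\end{proof}

\subsection{The proof of Proposition \ref{prop:cut}}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Put $G=\Mod(S_\sigma)$ and $h=g-m$. Let $W$ be an irreducible representation of $G/\tL_\sigma$ on
which $\Mod(S_\sigma,L)$ acts nontrivially. We will show that $\HH_1(G;W)=0$, and that
$\HH_2(G;W)=0$ if $m=1$. By \eqref{eq:shapiro}, applied to the two normal subgroups $\tL_\sigma$ and
$\Mod(S_\sigma,L)$ of $G$, the surjections in question will then have source and target of equal
dimension.

By Lemma \ref{lem:hs}(a), we may assume that all boundary twists act trivially on $W$. The kernel of
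$G\to\Mod_h$ is generated by these twists and by the maps that drag boundary components around loops.
This kernel acts nontrivially on $W$. Otherwise $W$ would be a representation of $\Mod_h$, and it
would be trivial on $\Mod_h(L)$, since that group is the image of $\Mod(S',L)<\tL_\sigma$ in
\eqref{eq:sandwich}. After renumbering the $\gamma_i$, we may therefore assume that the group $B$ of
\eqref{eq:birman} acts nontrivially on $W$. As $B$ is normal and $W$ is irreducible, $W^B=0$.

The action of $G$ on $W$ factors through its image in $\Sp_{2g}(R)$, and $T_{\gamma_+}$ acts
trivially. By Lemma \ref{lem:drag}, the action of $B$ factors through the surjection
$B\to\HH_1(F;R)$ given by $[\alpha_1]-[\alpha_2]$. So as a representation of $B$, the space $W$ is a
direct sum of characters $\chi$ as in Lemma \ref{lem:two}, each coming from a nontrivial $\psi$. That
lemma gives $\HH_0(B;W)=\HH_1(B;W)=0$.

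Let $\overline{G}$ be the middle group of \eqref{eq:birman}. The Hochschild--Serre spectral sequence
now gives
\[
\HH_0(\overline{G};W)=\HH_1(\overline{G};W)=0\qquad\text{and}\qquad
\HH_2(\overline{G};W)\cong\HH_2(B;W)_{\overline{G}}.
\]
If $m=1$, then $F$ is closed. The subgroup $D<\overline{G}$ acts trivially on $W$, because
$L^{\text{th}}$ powers of twists lie in $\tL_\sigma$. So $\HH_2(B;W)_D$ is a sum of spaces
$\HH_2(B;\chi)_D$, which vanish by Lemma \ref{lem:two}. Thus $\HH_2(\overline{G};W)=0$ in this case.

Finally, Lemma \ref{lem:hs}(b) for the central extension $G\to\overline{G}$ shows that
$\HH_p(G;W)\cong\HH_p(\overline{G};W)$ for $p\leq 2$.
\end{proof}

\section{Proof of the acyclicity theorem}\label{sec:acyclic}

\subsection{The complex of frames}

Consider a finite $R$-module $A=R^{2h}\oplus N$ with an alternating form that is the standard
symplectic form on $R^{2h}$ and has radical $N$. We call $h$ the \emph{genus} of $A$. A \emph{frame}
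is a set $\{v_1,\dots,v_k\}\subset A$ whose image in $A/N$ is the part $a_1,\dots,a_k$ of some
symplectic basis $a_1,b_1,\dots,a_h,b_h$. The frames are the simplices of a complex $Y(A)$. We need
two facts about it.
\begin{enumerate}
\item[(i)] The link of a vertex $v$ is $Y(v^\perp)$. Here $v^\perp$ has genus $h-1$ and radical
$N\oplus Rv$. In particular, adding multiples of $v$ to the vertices of a simplex of the link gives
another simplex of the link.
\item[(ii)] The finite group $\mathcal{T}$ generated by the transvections
$t_a(x)=x+\langle x,a\rangle a$, for $a$ a vertex, is transitive on ordered frames of each size.
Indeed, $\mathcal{T}$ contains $\Sp_{2h}(R)$. For $n\in N$ it also contains $t_{a+n}t_a^{-1}$, which
is the map $x\mapsto x+\langle x,a\rangle n$. These maps adjust the $N$-components of a frame
arbitrarily.
\end{enumerate}

\begin{lemma}\label{lem:frames}
If $A$ has genus $h\geq 1$, then $\RH_j(Y(A))=0$ for $j\leq h-2$.
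\end{lemma}
\begin{proof}
Write $Y=Y(A)$. For $h=1$ the claim is that $Y$ is nonempty. Let $h\geq 2$ and $j\leq h-2$, and argue
by induction on $h$. Fix a vertex $a$, and let $|x|\in\{0,\dots,L-1\}$ represent $\langle x,a\rangle$.
Let $Y_0$ be the full subcomplex on the vertices with $|x|=0$.

Build $Y$ from $Y_0$ by adding the other vertices $v$ one at a time, in order of nondecreasing $|v|$.
Adding $v$ cones off the full subcomplex $Z$ of its link spanned by the vertices already present.
Send each vertex $w$ of the link to itself if $w\in Z$, and to $w-\lfloor |w|/|v|\rfloor\,v$
otherwise. The latter vertex lies in $Z$, since its value is less than $|v|$. By (i), this defines a
simplicial retraction of $Y(v^\perp)$ onto $Z$. So $\RH_{j-1}(Z)=0$ by induction. It follows that
$\RH_j(Y_0)\to\RH_j(Y)$ is onto.

Since $t_a$ fixes $Y_0$ pointwise, it acts trivially on $\RH_j(Y)$. As $a$ was arbitrary,
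$\mathcal{T}$ acts trivially. So $\RH_j(Y)$ is computed by the $\mathcal{T}$-coinvariants of the
augmented chain complex of $Y$. By (ii), all vertices are equivalent under $\mathcal{T}$, and every
simplex of positive dimension is reversed by some element of $\mathcal{T}$. The complex of
coinvariants is therefore $0\to\C\stackrel{\cong}{\to}\C\to 0$, which is exact.
\end{proof}

\subsection{The proof of Proposition \ref{prop:acyclic}}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Let $Y=Y(\HH_1(\Sigma_g;R))$, and let $Y^{\pm}$ be the simplicial complex obtained by identifying
each vertex $v$ with $-v$. Changing signs preserves frames, so choosing a representative of each pair
$\pm v$ gives a simplicial section of $Y\to Y^\pm$. Thus $\HH_2(Y^\pm)=0$ by Lemma \ref{lem:frames}.
It remains to show that $\gamma\mapsto\pm[\gamma]$ identifies $\CNosep_g/\Lambda$ with $Y^\pm$.

The group $\Mod_g$ is transitive on ordered, oriented systems $\sigma=(\gamma_1,\dots,\gamma_m)$ with
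connected complement. Its quotient $\Mod_g/\Lambda=\Sp_{2g}(R)$ is transitive on ordered frames of
size $m$. So it suffices to prove that every $\phi\in\Sp_{2g}(R)$ fixing all the classes
$d_i=[\gamma_i]$ is induced by an element of $\Mod(S_\sigma)$.

We use induction on $m$, for all $g$. The case $m=0$ is the surjectivity of
$\Mod_g\to\Sp_{2g}(R)$. For $m\geq 1$, use the notation of \S\ref{sec:drag}. By induction, the
automorphism of $d_1^\perp/Rd_1$ induced by $\phi$ comes from $\Mod(F)$, and hence from
$\Mod(S_\sigma)$. We may therefore assume that $\phi\in U$. Since $\phi$ fixes the $d_i$, the class
$\theta(\phi)=\phi(e)-e$ is orthogonal to all of them, so it is represented by a loop in $F$. By Lemma
\ref{lem:drag}, dragging $p_1$ around this loop induces $\phi$ up to a power of $T_{\gamma_+}$.
\end{proof}

\end{document}
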